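\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\dw}{\mathrm{d}_{\mathrm{W}}}
\newcommand{\dkl}{\mathrm{d}_{\mathrm{KL}}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\Pemp}{\widehat{P}_n}
\newcommand{\Pest}{\widetilde{P}_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Estimating log-Sobolev distributions and their log-concave projections from polynomially many samples}
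\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a log-concave model is fitted to data from an arbitrary distribution $P$ on $\R^d$, the target of estimation is the log-concave projection of $P$. The known risk bounds for this target require a sample size exponential in $d$. We show that, when loss is measured per coordinate, a log-Sobolev inequality for $P$ removes this curse of dimensionality. Our main result is that every log-Sobolev distribution is close in normalized Wasserstein distance to the image of a Gaussian under a map whose Lipschitz constant does not depend on $d$. No convexity, smoothness or density is assumed. It follows that these distributions can be estimated to any fixed accuracy from polynomially many samples, and we prove that the minimax risk tends to zero if and only if $\log n/\log d\to\infty$. We also show that log-concave projection never increases Fisher information. This yields a dimension-free continuity theorem, and hence polynomial sample complexity for the projection itself. The maximum likelihood estimator needs exponentially many samples, and without the log-Sobolev assumption so does every estimator.
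\end{abstract}

\section{Introduction}\label{sec:intro}

Log-concavity is an attractive assumption in density estimation because it is qualitative and leads to estimators with no tuning parameters. Two reservations are commonly raised: the assumption may be false, and the theory says little unless the dimension is small. \citet{BS} addressed the first by bounding the error of the maximum likelihood estimator under misspecification. They did so by quantifying the continuity of log-concave projection and applying the result to the empirical distribution.

Their argument leaves the second reservation in place, because the empirical distribution approaches the truth only at rate $n^{-1/d}$. In this work we ask when a misspecified distribution, and its projection, can be estimated from a sample whose size is polynomial in $d$. We find that a log-Sobolev inequality is enough. This is the standard substitute for strong log-concavity in the theory of sampling, and our results show that it controls the cost of learning a distribution as well.

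\subsection{Background}

\subsubsection{Notation}
We write $\norm{\cdot}$ for the Euclidean norm, and $c,C>0$ for universal constants that may change from line to line. All distributions have finite second moment, and we identify a distribution with its density when it has one. The mean of $P$ is $\mu_P$, and $\Pemp$ is the empirical distribution of an i.i.d.\ sample $X_1,\dots,X_n$. Let $\gamma_r=N(0,rI_d)$ and $P_r=P*\gamma_r$. The letter $Z$ always denotes a standard Gaussian vector.

Throughout, $\dw$ is the $L_2$-Wasserstein distance,
\[\dw^2(P,Q):=\inf\{\E\norm{X-Y}^2: X\sim P,\ Y\sim Q\}.\]
We write $\dkl$ for Kullback--Leibler divergence, $\MI$ for mutual information, and $H(p)=-\int p\log p$ for entropy. The Fisher information is $\Ical(p)=4\int\norm{\nabla\sqrt p}^2=\E_p\norm{\nabla\log p}^2$, taken to be infinite unless there is a density $p$ with $\sqrt p\in W^{1,2}(\R^d)$.

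\subsubsection{The log-concave projection}
Let $\Fcal_d$ be the set of upper semi-continuous log-concave densities on $\R^d$. If $P$ is not supported on a hyperplane, then
\[H^*(P):=\min_{f\in\Fcal_d}\E_P[-\log f(X)]\]
is attained at a unique $\psi^*(P)\in\Fcal_d$, the log-concave projection of $P$. By \citet[Theorem~2.2 and Remark~2.3]{DSS},
\begin{equation}\label{eq:cx}
H^*(P)=H(\psi^*(P)),\qquad\text{and}\qquad \E_{\psi^*(P)}[h(X)]\le\E_P[h(X)]\ \text{ for all convex }h.
\end{equation}
We assess a density $f$ through its excess log-loss
\[\Ecal(f,P):=\E_P[-\log f(X)]-H^*(P).\]
By \eqref{eq:cx}, $\Ecal(f,P)\ge\dkl(\psi^*(P)\|f)$ whenever $f$ is log-concave.

\citet{BS} proved that $\psi^*$ is locally H\"older-(1/4) continuous from $L_1$-Wasserstein to Hellinger distance, with a constant depending on $d$. Given enough moments, they deduced that the squared Hellinger risk of the maximum likelihood estimator $\psi^*(\Pemp)$ is $O(n^{-1/(2d)})$, up to logarithmic factors. In this loss an exponential sample size cannot be avoided: even under correct specification, the minimax risk is at least $cn^{-2/(d+1)}$ for $d\ge2$ \citep{KDR}.

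Hellinger distance saturates in high dimensions, however. Two product distributions that differ slightly in each coordinate are almost mutually singular. The quantities $\dw^2$, $\dkl$ and $\Ecal$ are instead additive over independent coordinates, and we study them after dividing by $d$. They then measure the squared error per coordinate of a generated sample, and the excess code length per coordinate.

\subsubsection{The log-Sobolev inequality}
We say that $P$ satisfies $\LSI(\kappa)$ if, for all smooth compactly supported $g$,
\[\E_P[g^2\log g^2]-\E_P[g^2]\log\E_P[g^2]\le2\kappa\,\E_P\norm{\nabla g}^2.\]
This holds for $\kappa^{-1}$-strongly log-concave distributions. It is preserved by products and, with a change of constant, by bounded perturbations of the log-density and by Lipschitz maps \citep[Chapter~5]{BGL}. It also holds with dimension-free constants for high-temperature spin systems \citep{BB} and, according to a recent preprint, for all subgaussian log-concave distributions \citep{OAI}. Such distributions can be multimodal, and they need not have a density.

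Let $\Lcal_d(\kappa)$ be the set of $P$ satisfying $\LSI(\kappa)$ and $\norm{\mu_P}^2\le\kappa d$. Let $\Lcal_{d,M}(\kappa)$ be the set of mixtures of at most $M$ members of $\Lcal_d(\kappa)$.

\paragraph{Summary of contributions}
Theorem~\ref{thm:structure} approximates every log-Sobolev distribution by a Lipschitz image of a Gaussian, with dimension-free constants. Theorem~\ref{thm:learn} deduces that these distributions, and their mixtures, can be estimated from polynomially many samples. Corollary~\ref{cor:threshold} gives the exact condition on $(n,d)$ for uniform consistency. Theorem~\ref{thm:cont} is a dimension-free continuity theorem for $\psi^*$, and Theorem~\ref{thm:proj} uses it to estimate the projection under misspecification. Theorem~\ref{thm:lower} gives lower bounds.

\subsection{Outline of paper}
Section~\ref{sec:main} states the results, and Section~\ref{sec:prior} relates them to earlier work. The upper bounds are proved in Section~\ref{sec:proofs}. Two supporting lemmas and the lower bounds are proved in Appendix~\ref{app}.

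\section{Main results}\label{sec:main}

The image of a standard Gaussian under a $\Lambda$-Lipschitz map satisfies $\LSI(\Lambda^2)$. The converse is false even for $d=1$. The density proportional to $|x|^{1/2}e^{-x^2/2}$ satisfies a log-Sobolev inequality, by the criterion of \citet{BG}. But it vanishes at its median, which Gaussian isoperimetry rules out for a Lipschitz image. Our first result shows that the converse does hold up to a small error per coordinate.

\begin{theorem}\label{thm:structure}
For each $\eps\in(0,1]$ there is an integer $m\le C\eps^{-21}$ with the following property. For every $d\ge1$ and every distribution $P$ on $\R^d$ satisfying $\LSI(\kappa)$, there is a $\sqrt{2^m\kappa}$-Lipschitz map $G:\R^{md}\to\R^d$ such that
\[\dw\bigl(P,\mathrm{law}(G(Z))\bigr)\le\eps\sqrt{\kappa d}.\]
\end{theorem}

The scale $\sqrt{\kappa d}$ is the natural one, since $\LSI(\kappa)$ implies $\tr\Cov(P)\le\kappa d$, with equality for $\gamma_\kappa$.

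\subsection{Estimating the distribution}
For a sufficiently large universal constant $C$, define
\[n_0(d,\eps):=(2d)^{\exp(C\eps^{-21})}.\]
For fixed $\eps$ this is a polynomial in $d$.

\begin{theorem}\label{thm:learn}
Fix a non-empty class $\Qcal\subseteq\Lcal_{d,M}(\kappa)$, and let $\eps\in(0,1]$ and $n\ge M\,n_0(d,\eps)$. There is an estimator $\Pest$, taking values in $\Qcal$, such that for every distribution $P$ on $\R^d$ and $X_1,\dots,X_n$ drawn i.i.d.\ from $P$,
\[\bigl\{\E\,\dw^2(\Pest,P)\bigr\}^{1/2}\le3\inf_{Q\in\Qcal}\dw(P,Q)+\eps\sqrt{\kappa d}.\]
\end{theorem}

The theorem does not require $P\in\Qcal$. For example, take $\Qcal=\Lcal_d(\kappa)$ and suppose only that the smoothed distribution $P_r$ lies in this class. Then the first term is at most $3\sqrt{rd}$, so discrete distributions are covered too.

Together with Theorem~\ref{thm:lower}(a) below, this identifies the threshold for consistency.

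\begin{corollary}\label{cor:threshold}
Let $d\to\infty$ and $n=n(d)$. Then
\[\inf_{\Pest}\ \sup_{P\in\Lcal_d(1)}\ \frac1d\,\E\,\dw^2(\Pest,P)\to0\qquad\text{if and only if}\qquad\frac{\log n}{\log d}\to\infty.\]
\end{corollary}

\subsection{Dimension-free continuity of the projection}
For $f=e^{-V}\in\Fcal_d$ and $\tau>0$, let $f^{(\tau)}\in\Fcal_d$ be the density proportional to $e^{-V^{(\tau)}}$, where
\[V^{(\tau)}(y):=\inf_{x\in\R^d}\Bigl\{V(x)+\frac{\norm{x-y}^2}{2\tau}\Bigr\}.\]
This is a quadratic version of the Lipschitz majorization used by \citet{DSS} and \citet{BS}.

\begin{theorem}\label{thm:cont}
If $\Ical(P)<\infty$, then $\Ical(\psi^*(P))\le\Ical(P)$. If also $\Ical(Q)<\infty$, then for every $\tau>0$,
\[\Ecal\bigl(\psi^*(Q)^{(\tau)},P\bigr)\le\sqrt{\Ical(P)}\,\dw(P,Q)+\frac{\dw^2(P,Q)}{2\tau}+\frac\tau2\,\Ical(Q).\]
\end{theorem}

If both Fisher informations are at most $Jd$, the best choice of $\tau$ bounds the excess loss per coordinate by $2\sqrt J\,\dw(P,Q)/\sqrt d$. The condition $\Ical(P)\le Jd$ holds, for instance, when the data contain independent Gaussian noise of variance $1/J$.

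\subsection{Estimating the projection}
We now apply Theorem~\ref{thm:cont} with $Q=\Pest$, in place of the empirical distribution.

\begin{theorem}\label{thm:proj}
Let $\eps\in(0,1]$ and $n\ge M\,n_0(d,\eps)$. There are a log-concave density estimator $\tilde f_n$, a density estimator $\tilde p_n$ and a real-valued estimator $\widetilde H_n$ such that, for every $P\in\Lcal_{d,M}(\kappa)$ with $\Ical(P)\le Jd$,
\[\frac1d\,\E\,\dkl(\psi^*(P)\|\tilde f_n)\le\frac1d\,\E\,\Ecal(\tilde f_n,P)\le2\eps\sqrt{\kappa J},\]
and
\[\frac1d\,\E\,\dkl(P\|\tilde p_n)\le\eps\sqrt{\kappa J},\qquad\frac1d\,\E\bigl|\widetilde H_n-H(P)\bigr|\le\eps\sqrt{\kappa J}.\]
\end{theorem}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] Let $\ell=\lfloor d/2\rfloor$, and let $k$ be an integer with $2\le k\le\sqrt\ell$. If $n\le c\binom\ell k$, then every estimator $\Pest$ satisfies
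\[\sup_{P\in\Lcal_d(1)}\frac1d\,\E\,\dw^2(\Pest,P)\ge\frac{c}{k\log k}.\]
\item[(b)] If $2n\le e^{d/1000}$, then every density estimator $\tilde f_n$ satisfies
\[\sup_{P\in\Lcal_{d,2n}(16):\ \Ical(P)\le d}\ \frac1d\,\E\,\Ecal(\tilde f_n,P)\ge\frac17.\]
\item[(c)] If $P=\gamma_1$ and $\Pest$ is supported on the convex hull of the sample, then
\[\frac1d\,\E\,\dw^2(\Pest,P)\ge1-\sqrt{\frac{8\log n}{d}}.\]
\end{enumerate}
\end{theorem}

Part (a) shows that the degree of the polynomial $n_0(\cdot,\eps)$ must diverge as $\eps\to0$. Part (b) shows that the linear dependence on $M$ in Theorem~\ref{thm:proj} is necessary. Its distributions have $\E_P\norm X^2\le17d$, so moment and Fisher information bounds alone do not allow the projection to be estimated, in excess log-loss, from subexponentially many samples. Part (c) applies to both $\Pemp$ and $\psi^*(\Pemp)$. When $\log n=o(d)$, they estimate a standard Gaussian no better, asymptotically, than a point mass does.

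\subsubsection{What remains open}
For fixed $\eps$ and large $d$, the degree of the sample complexity is at least $c\eps^{-2}/\log(2/\eps)$ and at most $\exp(C\eps^{-21})$. The upper bound is far too large for practical use, and we do not know whether it can be made polynomial in $1/\eps$. Our estimator searches a finite net and is not computationally efficient. The results concern per-coordinate losses in high dimensions, and do not improve the known Hellinger rates for fixed $d$. We also do not know whether a Poincar\'e inequality would suffice.

\section{Relationship with prior work}\label{sec:prior}

Rates for log-concave density estimation in fixed dimension were established by \citet{KS} and \citet{KDR}, and under misspecification by \citet{BS}; see \citet{Sam} for a survey. Earlier ways around the curse of dimensionality impose further structure, such as homothetic level sets \citep{XS}. For Wasserstein loss, the rates under moment conditions \citep{SP} or a fixed degree of smoothness \citep{NWB} have exponents of order $1/d$. For Lipschitz generative models, the rates of \citet{SBD} depend in the same way on the latent dimension. \citet{KHR} relate log-Sobolev constants to the efficiency of score matching, but their bounds involve the complexity of the model class. To our knowledge, it was not known that the log-Sobolev inequality by itself limits that complexity.

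Exact Lipschitz transport from the Gaussian is available for strongly log-concave targets \citep{Caf}, for certain semi-log-concave targets and mixtures \citep{MS}, and for log-Lipschitz perturbations \citep{FMS}. These results rest on pointwise hypotheses on the density or its support, whereas Theorem~\ref{thm:structure} assumes only a functional inequality. It has a loose analogue in ergodic theory, where a concentration property characterizes the finitary codings of i.i.d.\ processes in the weak sense studied by \citet{MaS}. We do not use that theory.

Several ingredients of our proofs are borrowed. Truncating a Hermite expansion to bound the entropy of Lipschitz functions is the approach of \citet{BK}, who study regression with subexponential sample sizes. Our Markov chain is a variant of the proximal sampler of \citet{LST}, with the backward step replaced by the heat-flow map of \citet{KM}. Its contraction estimate is that of \citet{CCSW}. Regularization by sup-convolution is classical \citep{LL}, and the choice of a good noise level by pigeonholing is in the spirit of \citet{EM}. The selection rule adapts the minimum distance method of \citet{Yat}. The first part of Theorem~\ref{thm:cont} parallels the $BV$ estimates for Wasserstein projections of \citet{DMSV}.

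The main new step is Lemma~\ref{lem:key}. It replaces a noisy version of $P$ by a density whose score is $1/\tau$-Lipschitz, at a cost in divergence of $o(\tau)d$. A Markov chain with step size $\tau$ needs about $1/\tau$ steps to mix, so this is the accuracy at which the accumulated error is small.

\section{Proofs of upper bounds}\label{sec:proofs}

Section~\ref{sec:facts} lists the known results that we use, and Section~\ref{sec:key} proves the key lemma. The remaining subsections prove Theorems~\ref{thm:structure}, \ref{thm:learn}, \ref{thm:cont} and~\ref{thm:proj}. By rescaling, we take $\kappa=1$ in the proofs of the first two.

\subsection{Background on entropy and the heat flow}\label{sec:facts}

Fisher information is lower semi-continuous under weak convergence. The function $r\mapsto\Ical(P_r)$ is non-increasing, is at most $d/r$, and tends to $\Ical(P)$ as $r\downarrow0$. When $H(P)$ is finite,
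\begin{equation}\label{eq:heat}
H(P_r)-H(P)=\frac12\int_0^r\Ical(P_u)\,du,\qquad\dw(P,P_r)\le\frac r2\sqrt{\Ical(P)}.
\end{equation}
If $\Ical(f)<\infty$ and $(X,Y)$ is an optimal coupling of densities $f$ and $g$, then displacement convexity of $-H$ gives
\begin{equation}\label{eq:tangent}
H(g)\le H(f)+\E\ip{-\nabla\log f(X)}{Y-X}\le H(f)+\sqrt{\Ical(f)}\,\dw(f,g).
\end{equation}
For these facts, see \citet[Chapters~10 and~11]{AGS}.

If $P$ satisfies $\LSI(1)$, then $P_s$ satisfies $\LSI(1+s)$ \citep{Cha}. Hence, for $s\in(0,1]$, $h>0$ and every distribution $\nu$,
\begin{align}
\dw^2(\nu,P_s)&\le4\,\dkl(\nu\|P_s),\label{eq:T2}\\
\dkl(\nu*\gamma_h\|P_{s+h})&\le\frac{2}{2+h}\,\dkl(\nu\|P_s).\label{eq:sdpi}
\end{align}
The first inequality is the theorem of \citet{OV}. The second is the forward step in the proof of Theorem~3 of \citet{CCSW}. It comes from differentiating the divergence along the heat flow and applying the log-Sobolev inequality.

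\subsection{Key lemma: the smooth minorization}\label{sec:key}

The density $P_s=e^{-V}$ satisfies $\nabla^2V\preceq I_d/s$, because $V(x)-\norm x^2/(2s)$ is the negative of a log-Laplace transform. There is no dimension-free lower bound on $\nabla^2V$. The next lemma obtains one by modifying $V$.

\begin{lemma}\label{lem:key}
Let $P$ satisfy $\LSI(1)$. Let $N\ge2$ be an integer, and put $t=1/N$ and $\tau=t^{10}$. There exist $s\in[t,2t]$ and a density $Q=e^{-U}$, with $U$ smooth, such that
\[\sup_x\norm{\nabla^2U(x)}_{\mathrm{op}}\le\frac1\tau\qquad\text{and}\qquad\dkl(Q\|P_s)\le5t\tau d.\]
\end{lemma}

\begin{proof}
\emph{Step 1: the noise level.} Put $\sigma=t^3$. The decrements $\Ical(P_s)-\Ical(P_{s+\sigma})$ at the points $s=t+j\sigma$, $0\le j<N^2$, sum to at most $\Ical(P_t)\le d/t$. We may therefore fix one such $s$ with
\begin{equation}\label{eq:pigeon}
\Ical(P_s)-\Ical(P_{s+\sigma})\le td.
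\end{equation}
Write $P_s=e^{-V}$ and $\theta=\tau/s$, so that $\theta\le t^9\le1/2$.

\emph{Step 2: the construction.} Define
\[\widehat V(x):=\sup_{z\in\R^d}\Bigl\{V(z)-\frac{\norm{x-z}^2}{2\tau}\Bigr\}\ \ge\ V(x),\]
and let $Q=e^{-U}$ be the density proportional to $e^{-\widehat V}$. The expression in braces is smooth and strongly concave in $z$. By the implicit function theorem, its maximizer $z=z(x)$ is smooth in $x$, and
\[\nabla\widehat V(x)=\frac{z-x}\tau=\nabla V(z),\qquad\nabla^2\widehat V(x)=A(I_d-\tau A)^{-1},\quad\text{where }A=\nabla^2V(z).\]
For $a\le1/s$ we have $-1/\tau<a/(1-\tau a)\le1/(s-\tau)\le1/\tau$. This proves the Hessian bound. Since $Q$ is bounded by a multiple of $P_s$, it also follows that $\Ical(Q)<\infty$.

Next we use the inequality $V(y')\le V(y)+\ip{\nabla V(y)}{y'-y}+\norm{y'-y}^2/(2s)$ in two ways. Taking $y=x$ and inserting it in the supremum gives the upper bound below. Taking $(y,y')=(z(x),x)$, and using $\widehat V(x)=V(z)-\frac\tau2\norm{\nabla\widehat V(x)}^2$, gives the lower bound:
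\begin{equation}\label{eq:sandwich}
\frac{\tau(1-\theta)}2\norm{\nabla\widehat V(x)}^2\le\widehat V(x)-V(x)\le\frac{\tau}{2(1-\theta)}\norm{\nabla V(x)}^2.
\end{equation}
By Jensen's inequality, $-\log\int e^{-\widehat V}\le\E_{P_s}[\widehat V-V]$. So \eqref{eq:sandwich} gives
\begin{equation}\label{eq:klI}
\dkl(Q\|P_s)=-\log\int e^{-\widehat V}-\E_Q[\widehat V-V]\le\frac\tau2\Bigl\{\frac{\Ical(P_s)}{1-\theta}-(1-\theta)\,\Ical(Q)\Bigr\}.
\end{equation}

\emph{Step 3: the two Fisher informations nearly cancel.} We claim that
\begin{equation}\label{eq:lsc}
\Ical(P_s)-\Ical(Q)\le9td.
\end{equation}
We may assume that $\Ical(Q)\le\Ical(P_s)$. Then $\Ical(Q_\sigma)$ and $\Ical(P_s)$ are both at most $d/s$. Dropping the last term in \eqref{eq:klI} gives $\dkl(Q\|P_s)\le\tau d/s$. Hence, by \eqref{eq:T2},
\[\dw(Q_\sigma,P_{s+\sigma})\le\dw(Q,P_s)\le2\sqrt{\tau d/s}.\]
Two applications of \eqref{eq:tangent} now yield
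\[H(Q)\le H(P_s)+\frac{2d\sqrt\tau}s,\qquad H(P_{s+\sigma})\le H(Q_\sigma)+\frac{2d\sqrt\tau}s.\]
Combining these with \eqref{eq:heat} and the monotonicity of Fisher information,
\[\frac\sigma2\,\Ical(Q)\ge H(Q_\sigma)-H(Q)\ge H(P_{s+\sigma})-H(P_s)-\frac{4d\sqrt\tau}s\ge\frac\sigma2\,\Ical(P_{s+\sigma})-\frac{4d\sqrt\tau}s.\]
Since $\sqrt\tau/(s\sigma)\le t$, this gives $\Ical(Q)\ge\Ical(P_{s+\sigma})-8td$. With \eqref{eq:pigeon}, we obtain \eqref{eq:lsc}.

Finally, the expression in braces in \eqref{eq:klI} equals
\[(1-\theta)\{\Ical(P_s)-\Ical(Q)\}+\Bigl\{\frac1{1-\theta}-(1-\theta)\Bigr\}\Ical(P_s)\le9td+\frac{3\theta d}t\le10td.\qedhere\]
\end{proof}

For a density with Lipschitz score, the law can be restored after adding a little noise by applying a Lipschitz map. This is the construction of \citet{KM}, and we give the short proof in Appendix~\ref{app:flow}.

\begin{lemma}\label{lem:flow}
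Let $Q=e^{-U}$ with $U$ smooth and $\sup_x\norm{\nabla^2U(x)}_{\mathrm{op}}\le1/\tau$. There is a $\sqrt2$-Lipschitz map $S:\R^d\to\R^d$ that pushes $Q_{\tau/2}$ forward to $Q$.
\end{lemma}

\subsection{Completing the proof of Theorem~\ref{thm:structure}}

Apply Lemma~\ref{lem:key} with $N=\lceil121/\eps^2\rceil$. Put $K=\dkl(Q\|P_s)\le5t\tau d$ and $h=\tau/2$, and take $S$ from Lemma~\ref{lem:flow}. Let $Y_0\sim Q$, and define
\[Y_j=S\bigl(Y_{j-1}+\sqrt h\,Z_j\bigr),\qquad j\ge1,\]
where $Z_1,Z_2,\dots$ are standard Gaussian vectors in $\R^d$, independent of each other and of $Y_0$. Each $Y_j$ has law $Q$. Let $\nu_j^y$ be the law of $Y_j$ given $Y_0=y$, and let $a_j=\MI(Y_0;Y_j)$.

We do not know that $Q$ satisfies a log-Sobolev inequality, so we prove that the chain forgets $Y_0$ by comparing with $P_s$. For any random vectors $Y,Y'$ and any distribution $R$,
\begin{equation}\label{eq:golden}
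\E\,\dkl\bigl(\mathrm{law}(Y'\mid Y)\,\|\,R\bigr)=\MI(Y;Y')+\dkl\bigl(\mathrm{law}(Y')\,\|\,R\bigr).
\end{equation}
In particular, $\E\,\dkl(\nu_j^{Y_0}\|P_s)=a_j+K$. Write $\rho=2/(2+h)$. By data processing, \eqref{eq:golden} and \eqref{eq:sdpi}, for $j\ge1$,
\[a_{j+1}\le\MI\bigl(Y_0;Y_j+\sqrt hZ_{j+1}\bigr)\le\E\,\dkl\bigl(\nu_j^{Y_0}*\gamma_h\,\|\,P_{s+h}\bigr)\le\rho\,(a_j+K).\]

To start the recursion, note that \eqref{eq:T2} gives $\sqrt{\tr\Cov(Q)}\le\sqrt{2d}+2\sqrt K\le2\sqrt d$. Data processing and \eqref{eq:golden}, with $R=N(\mu_Q,hI_d)$, then give $a_1\le2d/h$. Since $\rho\le e^{-h/3}$ and $\rho/(1-\rho)=2/h$,
\[a_m\le e^{-(m-1)h/3}\,\frac{2d}h+\frac{2K}h\le e^{-(m-1)h/3}\,\frac{2d}h+20td.\]
Choose $m=1+\lceil3h^{-1}\log\{2/(ht)\}\rceil$. This depends only on $\eps$, and $m\le CN^{10}\log N\le C\eps^{-21}$. Then $a_m+K\le22td$, so there is a point $y_0$ with $\dkl(\nu_m^{y_0}\|P_s)\le22td$. By \eqref{eq:T2},
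\[\dw(\nu_m^{y_0},P)\le\dw(\nu_m^{y_0},P_s)+\sqrt{sd}\le\sqrt{88td}+\sqrt{2td}\le11\sqrt{td}\le\eps\sqrt d.\]
Let $G$ map $(Z_1,\dots,Z_m)$ to $Y_m$ when $Y_0=y_0$. It is $\sqrt h\,2^{(m-j+1)/2}$-Lipschitz in its $j$th argument. By Cauchy--Schwarz, its squared Lipschitz constant is at most $h\sum_{j=1}^m2^j\le2^m$. \qed

\subsection{Proof of Theorem~\ref{thm:learn} and Corollary~\ref{cor:threshold}}

We first bound the metric entropy of $\Qcal$.

\begin{lemma}\label{lem:net}
For $\delta\in(0,1]$, every non-empty $\Qcal\subseteq\Lcal_{d,M}(1)$ contains a $16\delta\sqrt d$-net for $\dw$ whose cardinality $N$ satisfies $\log N\le M(2d)^{\exp(C\delta^{-21})}$.
\end{lemma}

\begin{proof}
Let $P\in\Lcal_d(1)$, so that $\E_P\norm X^2\le2d$. Take $m$ and $G$ from Theorem~\ref{thm:structure} with accuracy $\delta$. Write $\norm\cdot_2$ for the norm in $L_2$ of the standard Gaussian measure on $\R^{md}$. Then $\norm G_2\le3\sqrt d$. If $G=\sum_jG_j$ is the Hermite expansion of $G$ by degree, then
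\[\sum_jj\norm{G_j}_2^2=\E\norm{\nabla G(Z)}_{\mathrm{HS}}^2\le2^md,\]
because $\nabla G$ has $d$ rows and operator norm at most $2^{m/2}$. Truncating at degree $k=\lceil2^m/\delta^2\rceil$ therefore changes $G$ by at most $\delta\sqrt d$.

The truncation lies in the ball of radius $3\sqrt d$ in a fixed Euclidean space of dimension $D=d\binom{md+k}k\le d(md+1)^k$. This ball has a $\delta\sqrt d$-net of size at most $(7/\delta)^D$. The $L_2$ distance between two maps bounds the Wasserstein distance between their image laws. So $\Lcal_d(1)$ is covered by $(7/\delta)^D$ balls of radius $3\delta\sqrt d$, and it contains a $6\delta\sqrt d$-net of at most that size.

Given a mixture, replace each component by a nearest point of this net. As $\dw^2$ is jointly convex, this costs at most $6\delta\sqrt d$. Then replace the weights by a nearest point in an $\ell_1$-net of the simplex, of radius $\delta^2$ and size at most $(3/\delta^2)^M$. Any two components are within distance $\sqrt{8d}$, so this costs at most $2\delta\sqrt d$. Moving the centres into $\Qcal$ doubles the radius. Thus $\log N\le M\{D\log(7/\delta)+\log(3/\delta^2)\}$, which gives the stated bound.
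\end{proof}

The following selection lemma is proved in Appendix~\ref{app:select}.

\begin{lemma}\label{lem:select}
Let $Q^1,\dots,Q^N$ be distributions on the ball $B=\{x:\norm x\le R\}$. There is an index $\hat\imath=\hat\imath(X_1,\dots,X_n)$ such that, for an i.i.d.\ sample from any distribution $P$ on $B$, and for every $i$,
\[\bigl\{\E\,\dw^2(Q^{\hat\imath},Q^i)\bigr\}^{1/2}\le2\,\dw(P,Q^i)+4R\Bigl(\frac{\log N}n\Bigr)^{1/4}.\]
\end{lemma}

To prove Theorem~\ref{thm:learn}, put $\delta=\eps/66$ and let $Q^1,\dots,Q^N$ be the net from Lemma~\ref{lem:net}. If the constant in $n_0$ is large enough, then $n\ge\delta^{-8}\log N$. Let $R=\sqrt{2d}+2/\delta\le4\sqrt d/\delta$. Use a bar to denote the image of a distribution under Euclidean projection onto $B$, which does not increase $\dw$.

By Herbst's argument \citep[Section~5.4]{BGL}, every member of $\Lcal_d(1)$ satisfies $\mathbb P\{\norm X>\sqrt{2d}+u\}\le e^{-u^2/2}$ for $u\ge0$. The same is therefore true of mixtures, and
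\[\dw^2(Q^i,\bar Q^i)\le\E_{Q^i}\bigl[(\norm X-R)_+^2\bigr]\le2e^{-2/\delta^2}\le\delta^2.\]
Apply Lemma~\ref{lem:select} to $\bar Q^1,\dots,\bar Q^N$ and the projected sample, and set $\Pest=Q^{\hat\imath}$. With $Q^i$ a net point nearest to $P$, the triangle inequality gives
\[\bigl\{\E\,\dw^2(\Pest,P)\bigr\}^{1/2}\le3\,\dw(P,Q^i)+16\delta\sqrt d+2\delta\le3\inf_{Q\in\Qcal}\dw(P,Q)+66\delta\sqrt d.\]
This proves Theorem~\ref{thm:learn}.

For Corollary~\ref{cor:threshold}, suppose first that $\log n/\log d\to\infty$. Then, for each $\eps$, eventually $n\ge n_0(d,\eps)$, so the normalized risk tends to zero. Otherwise there is an integer $k\ge2$ with $n\le d^{k-1}$ along a subsequence. Theorem~\ref{thm:lower}(a) then bounds the normalized risk away from zero for all large $d$ in that subsequence. \qed

\subsection{Proof of Theorem~\ref{thm:cont}}

The following lemma plays the role of the Lipschitz majorization lemma of \citet{BS}, with no dependence on dimension.

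\begin{lemma}\label{lem:moreau}
For $f\in\Fcal_d$, $\tau>0$ and any distributions $P,Q$,
\[\E_Q\bigl[-\log f^{(\tau)}(X)\bigr]\le\E_P[-\log f(X)]+\frac{\dw^2(P,Q)}{2\tau}+\frac\tau2\,\Ical(f).\]
\end{lemma}

\begin{proof}
Write $f=e^{-V}$. We have $V^{(\tau)}(y)\le V(x)+\norm{x-y}^2/(2\tau)$ for all $x,y$. So it suffices to show that $\log\int e^{-V^{(\tau)}}\le\tau\Ical(f)/2$, and we may assume that $\Ical(f)<\infty$. Let $(X,Y)$ be an optimal coupling of $f$ and $f^{(\tau)}$. Bounding $V$ below by its tangent plane at $X$ gives
\[V^{(\tau)}(Y)\ge V(X)+\ip{\nabla V(X)}{Y-X}-\frac\tau2\norm{\nabla V(X)}^2.\]
Taking expectations and using the first inequality in \eqref{eq:tangent}, we find that $\E V^{(\tau)}(Y)\ge H(f^{(\tau)})-\tau\Ical(f)/2$. Since $\log\int e^{-V^{(\tau)}}=H(f^{(\tau)})-\E V^{(\tau)}(Y)$, the claim follows.
\end{proof}

Taking $f=\psi^*(P)$ and optimizing over $\tau$ shows that, when $\Ical(\psi^*(P))<\infty$,
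\begin{equation}\label{eq:Hstar}
H^*(Q)\le H^*(P)+\sqrt{\Ical(\psi^*(P))}\,\dw(P,Q).
\end{equation}

We now prove that projection does not increase Fisher information. For $r>0$, let $f_r=\psi^*(P_r)$ and $\varphi(r)=H^*(P_r)=H(f_r)$. Fix $\eta>0$ and put $W=-\log f_{r+\eta}$. The function $W*\gamma_\eta$ is convex. By \eqref{eq:cx}, the non-negativity of Kullback--Leibler divergence and \eqref{eq:heat},
\[\varphi(r+\eta)=\E_{P_r}[W*\gamma_\eta]\ge\E_{f_r*\gamma_\eta}[W]\ge H(f_r*\gamma_\eta)=\varphi(r)+\frac12\int_0^\eta\Ical(f_r*\gamma_u)\,du.\]
So $\varphi$ is increasing, and hence differentiable at almost every $r$. At any such $r$ we obtain $\Ical(f_r)\le2\varphi'(r)<\infty$. On the other hand, \eqref{eq:Hstar} and \eqref{eq:heat} give
\[\varphi(r+\eta)-\varphi(r)\le\frac\eta2\sqrt{\Ical(f_r)\,\Ical(P)}.\]
Together these imply that $\Ical(f_r)\le\Ical(P)$. Now let $r\downarrow0$ through points of differentiability. Then $f_r\to\psi^*(P)$ in Hellinger distance, by the continuity of $\psi^*$ \citep[Theorem~2]{BS}. Lower semi-continuity yields $\Ical(\psi^*(P))\le\Ical(P)$.

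Finally, apply Lemma~\ref{lem:moreau} with $f=\psi^*(Q)$ and the roles of $P$ and $Q$ exchanged. This gives
\[\E_P\bigl[-\log\psi^*(Q)^{(\tau)}(X)\bigr]\le H^*(Q)+\frac{\dw^2(P,Q)}{2\tau}+\frac\tau2\,\Ical(Q).\]
Bounding $H^*(Q)$ by \eqref{eq:Hstar} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:proj}}

Apply Theorem~\ref{thm:learn} with $\Qcal=\{Q\in\Lcal_{d,M}(\kappa):\Ical(Q)\le Jd\}$. Then $\Ical(\Pest)\le Jd$ and $\E\,\dw^2(\Pest,P)\le\eps^2\kappa d$. Put $\tau=\eps\sqrt{\kappa/J}$. Theorem~\ref{thm:cont} gives the bound for $\tilde f_n=\psi^*(\Pest)^{(\tau)}$. Applying \eqref{eq:tangent} in both directions gives the bound for $\widetilde H_n=H(\Pest)$.

For the remaining bound, let $g$ be the density of $\Pest*\gamma_\tau$, and let $\tilde p_n$ be proportional to $\exp\{(\log g)*\gamma_\tau\}$. By Jensen's inequality, this function integrates to at most one. Hence
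\[\E_P[-\log\tilde p_n]\le\E_{P_\tau}[-\log g]=H(P_\tau)+\dkl(P_\tau\|\Pest*\gamma_\tau)\le H(P)+\frac{\tau Jd}2+\frac{\dw^2(\Pest,P)}{2\tau},\]
by \eqref{eq:heat} and the joint convexity of $\dkl$. Subtract $H(P)$ and take expectations. \qed

\appendix
\section{Additional proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:flow}}\label{app:flow}
For $0<r\le\tau/2$, write $Q_r=e^{-U_r}$. Then $\nabla^2U_r(y)=r^{-1}I_d-r^{-2}\Sigma_r(y)$, where $\Sigma_r(y)$ is the covariance matrix of the density proportional to $\exp\{-U(x)-\norm{x-y}^2/(2r)\}$. The potential of this density has Hessian between $(r^{-1}-\tau^{-1})I_d$ and $(r^{-1}+\tau^{-1})I_d$. The Brascamp--Lieb and Cram\'er--Rao inequalities therefore give
\[\frac{r\tau}{\tau+r}I_d\preceq\Sigma_r(y)\preceq\frac{r\tau}{\tau-r}I_d,\qquad\text{so that}\qquad-\frac{I_d}{\tau-r}\preceq\nabla^2U_r\preceq\frac{I_d}{\tau+r}.\]
The vector field $\frac12\nabla U_r$ is thus uniformly Lipschitz, and it extends continuously to $r=0$. It generates a flow of diffeomorphisms $\Phi_r$, with $\Phi_0$ the identity. The heat equation can be written as $\partial_rQ_r+\mathrm{div}(\frac12Q_r\nabla U_r)=0$, so $\Phi_r$ pushes $Q$ forward to $Q_r$. By Gr\"onwall's inequality,
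\[\norm{\Phi_{\tau/2}(x)-\Phi_{\tau/2}(x')}\ge\exp\Bigl\{-\int_0^{\tau/2}\frac{dr}{2(\tau-r)}\Bigr\}\norm{x-x'}=\frac{\norm{x-x'}}{\sqrt2}.\]
Take $S=\Phi_{\tau/2}^{-1}$. \qed

\subsection{Proof of Lemma~\ref{lem:select}}\label{app:select}
For $i<j$, Kantorovich duality provides continuous functions $u_{ij},u_{ji}$ on $B$ with
\[u_{ij}(x)+u_{ji}(y)\le\tfrac12\norm{x-y}^2,\qquad\E_{Q^i}[u_{ij}]+\E_{Q^j}[u_{ji}]=\tfrac12\dw^2(Q^i,Q^j).\]
Define $g_{ij}(z)=\min_{x\in B}\{\norm{x-z}^2-u_{ij}(x)\}$ and $g_{ji}=-g_{ij}$, and put $u_{ii}=g_{ii}=0$. Each $g_{ij}$ has oscillation at most $4R^2$ on $B$. Since $\frac12\norm{x-y}^2\le\norm{x-z}^2+\norm{y-z}^2$, every ordered pair $(i,j)$ satisfies
\[u_{ij}(x)+g_{ij}(z)\le\norm{x-z}^2\qquad\text{for all }x,z\in B.\]
Let $\hat\imath$ be the smallest index minimizing $D_i:=\max_j\{\E_{Q^i}[u_{ij}]+\E_{\Pemp}[g_{ij}]\}$.

By construction, $D_i+D_j\ge\frac12\dw^2(Q^i,Q^j)$ for all $i,j$. Also $D_i\le\dw^2(P,Q^i)+\Delta_i$, where $\Delta_i=\max_j\{\E_{\Pemp}[g_{ij}]-\E_P[g_{ij}]\}$. Therefore
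\[\dw^2(Q^{\hat\imath},Q^i)\le4D_i\le4\,\dw^2(P,Q^i)+4\Delta_i.\]
Hoeffding's lemma gives $\E\Delta_i\le4R^2\sqrt{\log N/(2n)}$, and the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\subsubsection{Part (a)}
We construct many well-separated Lipschitz maps and place Gaussian noise around their graphs. Let $\omega=(\omega_{iS})$ be an array of $D=\ell\binom\ell k$ signs, indexed by $i\in\{1,\dots,\ell\}$ and by the $k$-element subsets $S\subseteq\{1,\dots,\ell\}$. Define $p_\omega:\mathbb C^\ell\to\mathbb C^\ell$ by
\[p_\omega(y)_i=\sqrt{k!}\,\sum_S\omega_{iS}\prod_{j\in S}y_j,\]
and put $b_\omega=\max_{\norm y=1}\norm{p_\omega(y)}$. Note that $k!\sum_S\prod_{j\in S}|y_j|^2\le\norm y^{2k}$.

Cauchy's estimate on discs of radius $1/k$ shows that $p_\omega$ is $ekb_\omega$-Lipschitz on the unit ball. Hence $b_\omega\le4\max\operatorname{Re}\ip u{p_\omega(y)}$, where $y$ and $u$ range over nets of the complex unit sphere of radii $1/(2ek)$ and $1/2$. There are at most $(Ck)^{2\ell}$ such pairs. For uniformly random $\omega$, each term is a Rademacher sum of variance at most one. By Hoeffding's inequality, at least half of all $\omega$ therefore satisfy $b_\omega\le C_0\sqrt{\ell\log k}$, for a universal $C_0\ge1$. A Hamming ball of radius $D/4$ contains at most a fraction $e^{-D/8}$ of all arrays. So among these $\omega$ we can choose a set $\Omega$, with $|\Omega|\ge e^{D/8}/2$, whose pairwise Hamming distances are at least $D/4$.

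Consider the entire function $\Psi_\omega(y)=p_\omega(y)\exp\{-k(\sum_jy_j^2-1)/2\}$. For real $y$ and $v$, the inequality $r\le e^{r-1}$ gives $\norm{\Psi_\omega(y+\mathrm iv)}\le b_\omega e^{k\norm v^2}$. By Cauchy's estimate on discs of radius $k^{-1/2}$, $\Psi_\omega$ is $e\sqrt k\,b_\omega$-Lipschitz on $\R^\ell$. Put
\[a=\frac1{eC_0\sqrt{k\log k}},\qquad F_\omega(z)=a\,\Psi_\omega(z/\sqrt\ell).\]
For $\omega\in\Omega$, the map $F_\omega:\R^\ell\to\R^\ell$ is $1$-Lipschitz and has norm at most $\sqrt\ell$ everywhere.

By sign symmetry and a Gaussian integral,
\[\E\norm{F_\omega(Z)-F_{\omega'}(Z)}^2=a^2w\norm{\omega-\omega'}^2,\qquad w=\frac{k!\,e^k}{\ell^k}\Bigl(1+\frac{2k}\ell\Bigr)^{-\ell/2-k}.\]
Since $k^2\le\ell$, we have $\binom\ell kw\ge e^{-2}/2\ge1/16$. The inequality $r\le e^{r-1}$ also gives $\binom\ell kw\le1$. For distinct $\omega,\omega'\in\Omega$, the $L_2$ distance between $F_\omega$ and $F_{\omega'}$ therefore lies between $a\sqrt\ell/4$ and $2a\sqrt\ell$.

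Let $P^\omega$ be the law of $\frac12(Z,F_\omega(Z)+aZ'/8)$, where $Z'$ is an independent copy of $Z$, and append a zero coordinate if $d$ is odd. This is a $1$-Lipschitz image of a Gaussian, and its mean has norm at most $\sqrt\ell$. So $P^\omega\in\Lcal_d(1)$. Moreover $\dkl(P^\omega\|P^{\omega'})\le128\ell$.

The function $(x,x')\mapsto\norm{2x'-F_\omega(2x)}$ is $\sqrt8$-Lipschitz. Its $L_2$ norm is $a\sqrt\ell/8$ under $P^\omega$, and at least $a\sqrt\ell/4$ under $P^{\omega'}$. Hence $\dw(P^\omega,P^{\omega'})\ge ca\sqrt\ell$. If $n\le c\binom\ell k$ with $c$ small enough, then $128\ell n+\log2\le\frac12\log|\Omega|$. Fano's inequality now gives a risk of at least $ca^2\ell$. \qed

\subsubsection{Part (b)}
Let $M=2n$, let $\xi_1,\dots,\xi_M$ be independent and uniform on $[-4,4]^d$, and put $P=M^{-1}\sum_iN(\xi_i,I_d)$. Every such $P$ lies in $\Lcal_{d,2n}(16)$ and has $\Ical(P)\le d$.

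We first bound $H^*(P)$. Let $K$ be the convex hull of the $\xi_i$, and let $(Z,Y)$ be an optimal coupling of $\gamma_1$ and $\psi^*(P)$. Then
\[\ip ZY\le\max_i\ip Z{\xi_i}+\tfrac12\norm Z^2+\tfrac12\operatorname{dist}^2(Y,K).\]
The squared distance to $K$ is convex, so \eqref{eq:cx} gives $\E\operatorname{dist}^2(Y,K)\le d$. By \eqref{eq:tangent}, for every value of the $\xi_i$,
\[H^*(P)\le H(\gamma_1)+\E\ip ZY-d\le H(\gamma_1)+4\sqrt{2d\log M}\le H(\gamma_1)+0.18d.\]

Now draw $X\sim P$, independently of the sample given $P$. Condition on the sample, on the component labels of all $n+1$ observations, and on the centres used by the sample. With probability at least $1/2$, the label of $X$ is new. In that case the conditional law of $X$ is $\mathrm{Unif}([-4,4]^d)*\gamma_1$, whose entropy is at least $d\log8\ge H(\gamma_1)+0.66d$. Otherwise the conditional law is a translate of $\gamma_1$. Cross-entropy is at least entropy, so $\E[-\log\tilde f_n(X)]\ge H(\gamma_1)+0.33d$. The excess loss, averaged over the $\xi_i$, is therefore at least $0.15d>d/7$. \qed

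\subsubsection{Part (c)}
Given the sample, let $(Y,Z)$ be an optimal coupling of $\Pest$ and $\gamma_1$. Then $Z$ is independent of the sample, and $\ip YZ\le\max_i\ip{X_i}Z$. Hence
\[\E\norm{Y-Z}^2\ge d-2\,\E\max_i\ip{X_i}Z\ge d-2\sqrt{2d\log n}.\]
Dividing by $d$ gives the claim. \qed

\end{document}
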